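\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[shortlabels]{enumitem}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bL}{\overline{L}}
\newcommand{\spmod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\ang}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title[A $64$-theorem for primitive universality]{A $64$-theorem for primitively universal integral quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite integral quadratic form is called primitively universal if every positive integer is its value at a primitive vector. Such forms of rank four were classified in \cite{JKKKO}. In this article, we prove the primitive counterpart of the Fifteen Theorem of Conway and Schneeberger: a positive definite classically integral form of any rank is primitively universal if and only if it primitively represents
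\[
 1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 7,\ 8,\ 9,\ 10,\ 12,\ 14,\ 16,\ 24,\ 25,\ 32,\ 48,\ 49,\ \text{and}\ 64.
\]
Each of these nineteen integers is the only exception of some form, so none of them can be omitted or replaced.
\end{abstract}

\maketitle

%-------------------------------------------------------------------------------
\section{Introduction}
%-------------------------------------------------------------------------------

Lagrange's four square theorem gave the first example of a \emph{universal} quadratic form, that is, a positive definite integral form whose values include all positive integers. In $1993$, Conway and Schneeberger found a finite test for this property. Consider a positive definite form
\[
 f(x_1,\dotsc,x_k)=\sum_{i,j=1}^k f_{ij}x_ix_j \qquad (f_{ij}=f_{ji}\in\z).
\]
Their Fifteen Theorem (see \cite{Bh, Co}) states that if $f$ is not universal, then the least positive integer that $f$ fails to represent is one of
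\begin{equation}\label{eq:nine}
 1,\ 2,\ 3,\ 5,\ 6,\ 7,\ 10,\ 14,\ 15.
\end{equation}

The form $f$ \emph{primitively} represents $n$ if the equation $f(x_1,\dotsc,x_k)=n$ has an integer solution with $\gcd(x_1,\dotsc,x_k)=1$, and $f$ is \emph{primitively universal} if this holds for all positive integers $n$. This condition is strictly stronger than universality. For example, the sum of four squares primitively represents no multiple of $8$.

Budarina \cite{Bu} began the systematic study of this property. Among other things, she proved that a form of rank at least four with odd squarefree discriminant primitively represents all sufficiently large integers if and only if it primitively represents $1$, $4$, and $8$. Earnest and Gunawardana \cite{EG1, EG2} classified the primitively universal forms over $\z_p$, and showed that $152$ of the $204$ universal quaternary forms are primitively universal over every $\z_p$. Ju, Kim, Kim, Kim, and Oh \cite{JKKKO} proved that exactly $107$ of these are primitively universal over $\z$. Their proof combines a computation up to $10^5$ with arguments for the individual forms. Oh and Yoon considered primitive representations of forms of higher rank. They classified the primitively $2$-universal senary forms over $\z$ in \cite{OY1}, and in \cite{OY2} they found the minimal rank of primitively $n$-universal forms over the integers of nondyadic and unramified dyadic local fields.

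These results do not give a test for primitive universality over $\z$ in arbitrary rank. Nor does such a test follow from the quaternary classification. A form of large rank may contain a universal quaternary form that misses, primitively, a whole arithmetic progression, and one has to control how the remaining variables fill that progression.

The aim of this article is to give the exact test. We prove in Theorem~\ref{thm:main} that a form $f$ as above, of any rank, is primitively universal if and only if it primitively represents every element of
\begin{equation}\label{eq:S}
 \mathcal S=\{1,2,3,4,5,6,7,8,9,10,12,14,16,24,25,32,48,49,64\},
\end{equation}
and that every set with this property contains $\mathcal S$. Besides standard theory, the proof uses only the Fifteen Theorem and the class numbers of seven ternary forms. It requires no machine computation, and it does not use the classification in \cite{JKKKO}.

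As in \cite{Bh} and \cite{JKKKO}, we work with a ternary subform of small class number, and we borrow the name ``core'' for it from \cite{JKKKO}. However, we do not enumerate the forms that contain the core. We take a primitive representation of a smaller integer and change its component in the core. When the core has class number one, this is a problem at a single prime.

From now on we use the language of lattices, following \cite{OM}. A \emph{lattice} $L$ is a free $\z$-module of finite rank with a positive definite symmetric bilinear form $B:L\times L\to\z$. We call $Q(v)=B(v,v)$ the norm of $v$. We write $L^\#$ for the dual of $L$, and $L_\ell=L\otimes\z_\ell$ for a prime $\ell$. A sublattice is primitive if it is a direct summand. The set of norms of primitive vectors of $L$ is denoted by $Q^\ast(L)$. If $L$ is not primitively universal, the least positive integer outside $Q^\ast(L)$ is called the \emph{primitive truant} of $L$.

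The symbol $\ang{a_1,\dotsc,a_k}$ denotes a lattice with diagonal Gram matrix, and
\[
 [a,b,c]\cong\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right),\qquad
 \bbH\cong\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right),
\]
the latter being used only over $\z_\ell$. A congruence between rational numbers modulo a power of $\ell$ is read in $\z_\ell$.

%-------------------------------------------------------------------------------
\section{Cores and a local-global principle}
%-------------------------------------------------------------------------------

In this section, we find a ternary sublattice in every lattice that primitively represents $1$, $2$, $3$, and $4$, and we use it to pass from local to global primitive representations. A \emph{core} of a lattice $L$ is a primitive sublattice $T$ isometric to one of the seven lattices in the following table.

\begin{center}
\renewcommand{\arraystretch}{1.15}
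\begin{tabular}{|c|c|c|c|}
\hline
 $T$ & $p$ & positive integers in $E$ & $t_0$\\
\hline
 $\ang{1,2,1}$,\ \ $\ang{1,2,4}$ & $2$ & $4^a(16b+14)$ & $14$\\
 $\ang{1,2,2}$ & $2$ & $4^a(8b+7)$ & $7$\\
 $\ang{1,2,3}$ & $2$ & $4^a(16b+10)$ & $10$\\
 $\ang{1,1,3}$ & $3$ & $9^a(9b+6)$ & $6$\\
 $\ang{1}\perp[2,1,3]$ & $5$ & $25^a(25b\pm5)$ & $5$\\
 $\ang{1}\perp[2,1,4]$ & $7$ & $7^{2a+1}(7b+c)$,\ \ $c=3,5,6$ & $21$\\
\hline
\end{tabular}
\end{center}

\noindent Here $E=-\det T\cdot(\q_p^\times)^2$, and $t_0$ is the least positive integer in $E$.

\begin{lem}\label{lem:core}
If $1,2,3,4\in Q^\ast(L)$, then $L$ has a core.
\end{lem}

\begin{proof}
Note that a sublattice of squarefree determinant is primitive. Suppose that $L$ contains $J\cong\ang{1,2}$. Let $u\in L$ be a primitive vector of norm $4$. Then $u\notin J$, and
\[
 T=L\cap(\q J+\q u)\cong\ang1\perp[2,b,c]\qquad\text{with } b\in\{0,1\},\ 1\le c\le4.
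\]
The cases $(b,c)=(1,1)$ and $(1,2)$ do not occur, since $4\in Q^\ast(T)$. Hence $T$ is a core.

Suppose that $L$ does not contain $\ang{1,2}$. Since $L$ represents $1$ and $2$, we have $L\cong\ang{1,1}\perp L'$, where $L'$ represents neither $1$ nor $2$. Then $L'$ represents $3$, and $\ang{1,1,3}$ is a core of $L$.
\end{proof}

We use the following properties of a core $T$.
\begin{enumerate}[(C1)]
\item $T_\ell$ is split by $\bbH$ for every prime $\ell\ne p$.
\item $\q_pT$ represents no element of $E$, and $Q(T_p)=\z_p\setminus E$.
\item If $p\ne7$, then $T$ has class number one. If $p=7$, then the genus of $T$ consists of the classes of $T$ and $\ang{1,1,7}$.
\end{enumerate}
For (C3), see the tables in \cite{BI}, and also \cite[Section~3]{JKKKO}. Property (C1) is clear for odd $\ell$. If $p$ is odd, then
\begin{equation}\label{eq:oddp}
 T_p\cong J\perp\ang{p\epsilon}\qquad(\epsilon\in\z_p^\times),
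\end{equation}
where $J$ is binary, unimodular, and anisotropic. This gives (C2). By Hilbert reciprocity, the unimodular ternary lattice $T_2$ is then isotropic, which gives (C1) for $\ell=2$. If $p=2$, then $T_2$ is anisotropic by Hilbert reciprocity, and (C2) holds because $T$ represents those of $1,2,3,5,6,7,10,14$ that are not in $E$.

Fix a core $T$ of $L$. Let $\bL$ be the orthogonal projection of $L$ to $(\q T)^\perp$, so that $\bL\cong L/T$ as a group. Whenever we write $u=x+y$ for a vector $u$ of $L$ or $L_\ell$, the first term is the component in the span of $T$, and the second is the projection of $u$. There is a homomorphism $\gamma:\bL\to T^\#/T$ such that
\[
 L=\{x+y\mid y\in\bL,\ x\in\gamma(y)\}.
\]
If $y$ is primitive in $\bL$, then every such vector $x+y$ is primitive in $L$. Define
\[
 N=\{y\in\bL\mid\text{the order of $\gamma(y)$ is prime to $p$}\}.
\]
Then $N_p$ is the orthogonal complement of $T_p$ in $L_p$. If $T\not\cong\ang{1,2,3}$, then $N\subseteq L$. If $T\cong\ang{1,2,3}$, then $3N\subseteq L$ and
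\begin{equation}\label{eq:third}
 Q(y)\in\tfrac23+\z\qquad\text{for all } y\in N\setminus L.
\end{equation}

Let $n$ be a positive integer. We call $y\in\bL$ \emph{$n$-admissible} if $Q(y)<n$ and $y$ is the projection of a primitive vector of $L_p$ of norm $n$.

\begin{lem}\label{lem:adm}
Let $y\in\bL$ and suppose that $r=n-Q(y)>0$. Then $y$ is $n$-admissible in each of the following cases:
\begin{enumerate}[\textup{(\alph{enumi})}]
\item $y\in N$, $r\notin E$, and either $p^2\nmid n$ or $y\notin p\bL$;
\item $y\in N\setminus pN$, $r\notin E$, and $r\in p^2\z_p$;
\item $p$ is odd and $y\notin N$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), choose $x\in T_p$ of norm $r$ by (C2). In case (b), choose such an $x$ in $pT_p$. In both cases $x+y\in L_p\setminus pL_p$.

In case (c), let $e$ span the last summand in \eqref{eq:oddp}. Then $\frac jpe+y\in L_p$ for some unit $j$. Adding $ke$ changes its norm by $\epsilon(2jk+pk^2)$, which takes every value in $\z_p$ by Hensel's lemma. Moreover $y\notin p\bL$, because $T^\#/T$ has order $p$.
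\end{proof}

The next proposition refines the usual local-global principle for a genus (see \cite[102:5]{OM}).

\begin{prop}\label{prop:lg}
Suppose that $y\in\bL$ is $n$-admissible.

\noindent\textup{(a)} There are a lattice $T'$ in the genus of $T$ and a vector $x\in T'^\#$ such that $Q(x)=n-Q(y)$ and $x\notin\ell T'^\#$ for every prime $\ell\ne p$.

\noindent\textup{(b)} If $p\ne7$, then $n\in Q^\ast(L)$.
\end{prop}

\begin{proof}
(a) Put $r=n-Q(y)$. For each prime $\ell$, we choose $x_\ell\in T_\ell^\#$ of norm $r$ such that $x_\ell+y$ is a primitive vector of $L_\ell$. For $\ell=p$, this is the hypothesis. For $\ell\ne p$, write $T_\ell=\bbH\perp\z_\ell e$. There is an $x'\in\q_\ell e$ with $x'+y\in L_\ell$ and $n-Q(x'+y)\in2\z_\ell$. Here, when $\ell=2$, we use that $Q(e)$ is a unit. Since $\bbH$ primitively represents every element of $2\z_\ell$, we obtain $x_\ell$ by adding a primitive vector of $\bbH$ to $x'$. In particular, $x_\ell\notin\ell T_\ell^\#$.

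Since $r>0$, the Hasse--Minkowski theorem gives $x\in\q T$ of norm $r$. For almost all $\ell$, we may replace $x_\ell$ by $x$. By Witt's theorem, there are $\sigma_\ell\in O(\q_\ell T)$, almost all trivial, such that $\sigma_\ell x_\ell=x$. Define $T'$ by $T'_\ell=\sigma_\ell T_\ell$.

(b) By (C3), after applying an isometry of $\q T$, we may assume that $T'=T$. The $\sigma_\ell$ then induce an automorphism of $T^\#/T$ preserving its $\q/\z$-valued bilinear form. Such an automorphism is $\pm1$, or the interchange of the two standard generators when $T\cong\ang{1,2,2}$. Hence it is induced by an element of $O(T)$, and we may assume that it is trivial. Then $\sigma_\ell\perp1$ preserves $L_\ell$ for every $\ell$. Therefore $x+y$ is a primitive vector of every $L_\ell$, and so of $L$.
\end{proof}

%-------------------------------------------------------------------------------
\section{Primitive truants of lattices with a core anisotropic at $3$ or $5$}
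%-------------------------------------------------------------------------------

In this section, we show that only two primitive truants are possible for each of the cores with $p=3$ and $p=5$.

\begin{thm}\label{thm:35}
Let $L$ be a lattice with primitive truant $t$. If $\ang{1,1,3}$ is a core of $L$, then $t=6$ or $9$. If $\ang1\perp[2,1,3]$ is a core of $L$, then $t=5$ or $25$.
\end{thm}

\begin{proof}
Suppose that $t\ne t_0,p^2$. By Proposition~\ref{prop:lg}, no vector is $t$-admissible. By Lemma~\ref{lem:adm}(c), every $y\in\bL$ with $Q(y)<t$ lies in $L$. If such a $y$ is in $p\bL$, then the same applies to $y/p$, so that $y\in pL$. Hence, by Lemma~\ref{lem:adm}(a), every $y\in\bL$ with $Q(y)<t$ satisfies
\begin{equation}\label{eq:35}
 t-Q(y)\in E,\qquad\text{unless $p^2\mid t$ and $y\in pL$.}
\end{equation}
Taking $y=0$, we see that $t\in E$ or $p^2\mid t$. Thus $p\mid t$ and $t>t_0$. Since $t_0$ is represented by $L$ but not by $T$, there is a primitive vector $z\in\bL$ with $Q(z)\le t_0$. Then $t-Q(z)\in E$, and so $p\mid Q(z)$.

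First, assume that $p^2\nmid t$. If $p=3$, then $t\equiv6\spmod9$, which forces $Q(z)=6$ and $27\mid t-6$. Then $t-Q(2z)$ is positive and congruent to $9$ modulo $27$. If $p=5$, then $t\equiv\pm5\spmod{25}$ and $t-5\in E$, which forces $125\mid t-5$. Then $t-Q(2z)$ is positive and congruent to $10$ modulo $25$. Both contradict \eqref{eq:35}.

Now, assume that $p^2\mid t$. By \eqref{eq:35}, every $y\in\bL$ with $Q(y)<t$ satisfies
\begin{equation}\label{eq:35b}
 Q(y)\equiv0,3\spmod9\ \text{ if }p=3,\qquad Q(y)\equiv0,\pm5\spmod{25}\ \text{ if }p=5.
\end{equation}
In particular, $Q(z)=p$. Let $u=x+w$ be a primitive vector of $L$ of norm $p^2$. Then $w\in L$, $x\in T$, and $Q(x)\equiv-Q(w)\spmod{p^2}$. Since $Q(x)\notin E$, \eqref{eq:35b} gives $p^2\mid Q(x)$, and so $x\in pT$ by \eqref{eq:oddp}. Hence $w\notin pL$. It follows that $Q(x)<p^2$, so $x=0$ and $Q(w)=p^2$.

By \eqref{eq:35}, we have $t-p^2\in E$, and hence $t>p^2t_0>Q(w\pm z)$. Applying \eqref{eq:35b} to both of
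\[
 Q(w\pm z)=p^2+p\pm2B(w,z)
\]
gives $p^2\mid B(w,z)$. As $B(w,z)^2\le p^3$, we have $B(w,z)=0$.

The lattice $M=T\perp\z z$ represents the integers in \eqref{eq:nine}, so it is universal. Choose $v\in M$ with $Q(w+pv)=t$. This vector is not in $pL$, and $B(w+pv,w)=p^2$. Therefore it is primitive, which is a contradiction.
\end{proof}

%-------------------------------------------------------------------------------
\section{Primitive truants of lattices with a core anisotropic at $2$}
%-------------------------------------------------------------------------------

Throughout this section, $T=\ang{1,2,d}$ with $1\le d\le4$, and $\ord=\ord_2$. We prove that the primitive truant of a lattice with core $T$ is one of $t_0$, $t_1$, $16$, $32$, $48$, and $64$, where $t_1$ and a modulus $m$ are defined as follows.
\[
\begin{array}{c|cccc}
 d & 1 & 2 & 3 & 4\\ \hline
 t_0 & 14 & 7 & 10 & 14\\
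 t_1 & 8 & 12 & 8 & 24\\
 m & 16 & 16 & 16 & 32
\end{array}
\]
Note that $4t_0\equiv t_1\spmod m$ and $16t_0\equiv0\spmod m$. Hence the residues modulo $m$ of the elements of $E\cap4\z_2$ are exactly $0$ and $t_1$.

\begin{lem}\label{lem:hensel}
Let $x\in T_2^\#$.

\noindent\textup{(a)} If $x\notin T_2$, then $Q(x+2T_2)\supseteq Q(x)+\frac m4\z_2$.

\noindent\textup{(b)} If $x\notin 2T_2$, then $Q(x+2T_2)\supseteq Q(x)+m\z_2$.

\noindent\textup{(c)} If $2x\notin T_2$, then $Q(x+T_2)=Q(x)+\z_2$.

\noindent\textup{(d)} An element $n\in4\z_2$ is in $Q^\ast(T_2)$ if and only if $n\not\equiv0,t_1\spmod m$.
\end{lem}

\begin{proof}
Write $Q(x)=\sum a_ix_i^2$ with $(a_1,a_2,a_3)=(1,2,d)$. Replacing $x_i$ by $x_i+2k$ adds $4a_ik(x_i+k)$ to the norm. By Hensel's lemma, as $k$ runs over $\z_2$, this takes every value in $4a_ix_i\z_2$ if $x_i\notin\z_2$, and every value in $8a_i\z_2$ if $x_i$ is a unit. This proves (a) and (b).

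In (c), we have $d=4$ and $4x_3\in\z_2^\times$. Replacing $x_3$ by $x_3+k$ adds $8x_3k+4k^2$, which takes every value in $2\z_2$, and replacing $x_1$ by $x_1+1$ adds a unit.

By (b), the set $Q^\ast(T_2)$ is a union of classes modulo $m$. The classes of $0$ and $t_1$ meet $E$, so they are excluded. The other multiples of $4$ below $m$ are the norms of the following vectors: $(1,1,1)$, $(3,1,1)$ if $d=1$; $(0,1,1)$, $(2,1,1)$ if $d=2$; $(1,0,1)$, $(3,0,1)$ if $d=3$; and $(a,b,1)$ with $a\in\{0,2,4\}$, $b\in\{0,2\}$ if $d=4$. This proves (d).
\end{proof}

\begin{lem}\label{lem:nine}
Let $\Delta$ be a positive even integer such that $\Delta\equiv s_0^2\spmod9$ for an integer $s_0$. Then there is an integer $s\equiv s_0\spmod9$ satisfying one of the following:
\begin{enumerate}[\textup{(\alph{enumi})}]
\item $\Delta-s^2$ is positive and not of the form $4^a(8b+7)$;
\item $\Delta=s^2$, and $|s|$ is a power of $2$.
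\end{enumerate}
\end{lem}

\begin{proof}
If $8\mid\Delta$, apply induction to $\Delta/4$ and $5s_0$, and double the resulting integer.

If $\Delta\equiv2\spmod4$, take $|s|\le4$. Then $\Delta-s^2$ is a multiple of $9$, is at least $-14$, and is congruent to $1$ or $2$ modulo $4$. Hence (a) holds.

If $\Delta\equiv4\spmod8$, take $s$ odd with $|s|\le9$. Then $\Delta-s^2\equiv27\spmod{72}$, so (a) holds unless $(\Delta,|s|)=(4,7)$ or $(36,9)$. In the first case, take $s=\pm2$ instead, which gives (b). In the second, take $s=0$, which gives (a).
\end{proof}

\begin{thm}\label{thm:2}
Let $L$ be a lattice with primitive truant $t$. If $\ang{1,2,d}$ is a core of $L$, then $t\in\{t_0,t_1,16,32,48,64\}$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:lg}, no vector is $t$-admissible. Let $y\in\bL$ with $Q(y)<t$. We first record four facts.
\begin{enumerate}[(i)]
\item Let $u=x+y$ be a primitive vector of $L_2$. If $Q(u)\equiv t\spmod{m/4}$, then $y\in N$. If $Q(u)\equiv t\spmod m$, then $x\in2T_2$, and hence $y\in N\setminus2N$.
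\item We have $2y\in N$.
\item Let $y\in N$. Suppose that $4\nmid t$, or that $y\notin2N$ and $Q(y)\equiv t\spmod4$. Then $t-Q(y)\in E$.
\item If $y\in N$ and $r=t-Q(y)\in E\cap4^k\z_2$ with $k\ge0$, then $r/(4^kt_0)$ is a square in $\z_2$, and $r\ge4^kt_0$.
\end{enumerate}
If (i) failed, then Lemma~\ref{lem:hensel}(a) or (b) would give a vector of norm $t$ in $u+2T_2$, and $y$ would be $t$-admissible. If (ii) failed, then $y\notin2\bL$, and $y$ would be $t$-admissible by Lemma~\ref{lem:hensel}(c). Fact (iii) follows from Lemma~\ref{lem:adm}. In (iv), only the inequality for nonintegral $r$ needs comment. In that case $d=3$ and $3r=4^a(16b+14)$ with $a\ge k$. By \eqref{eq:third}, we have $3r\equiv1\spmod3$, so $b\ge2$ and $r>4^k\cdot10$.

Suppose that $t$ is not in the given set. By Lemma~\ref{lem:hensel}(d), since $y=0$ is not $t$-admissible, one of the following three cases occurs.

\smallskip
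\emph{Case 1: $4\nmid t$.} By (iii) with $y=0$, we have $t\in E$. Hence $t>t_0$ and $t\equiv t_0\spmod8$. Let $x+y\in L$ be a primitive vector of norm $t_0$, and put $q=Q(y)$. Then $0<q\le t_0$. By (i) and (iii), we have $y\in N$ and $t-q\in E$. Thus $1-q/t$ is a square in $\q_2$. As $\ord(q/t)\ge-1$, this order is $0$ or at least $3$. The latter is impossible, since $q\le t_0$ and $q=16/3$ is excluded by \eqref{eq:third}.

Hence $q/t$ is a unit, and $t-q\in E\cap4\z_2$. By (iv), we have $t>4q$. Applying (iii) to $2y$ shows that $1-4q/t$ is a square in $\q_2$. This is absurd, because $1-4q/t\equiv5\spmod8$.

\smallskip
\emph{Case 2: $t\equiv t_1\spmod m$ and $t>t_1$.} Let $x+w\in L$ be a primitive vector of norm $t_1$. By (i), we have $x\in2T_2$ and $w\in N\setminus2N$. By (iii), the number $D=t-Q(w)$ lies in $E\cap4\z_2$. Hence
\[
 Q(x)\equiv D\equiv0\text{ or }t_1\pmod m.
\]
Since $0\le Q(x)<t_1$, and since $Q(x)=8/3$ is excluded by \eqref{eq:third}, the residue is $0$. Thus $\ord Q(w)=\ord t_1=\ord t_0+2$. By (iv), we have $D\ge16t_0>8t_1\ge8Q(w)$. Applying (iii) and (iv) to $3w$, we see that
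\[
 \frac D{16t_0}\qquad\text{and}\qquad\frac{D-8Q(w)}{16t_0}
\]
are both squares in $\z_2$. Their difference has order $1$, which is absurd.

\smallskip
\emph{Case 3: $m\mid t$ and $t>64$.} We construct two vectors $z,w\in N$, and then examine the vectors $w+2kz$.

Let $x+y\in L$ be a primitive vector of norm $t_1$. Then $y\ne0$ by Lemma~\ref{lem:hensel}(d), and $y\in N$ by (i). Write $y=2^iz$ with $z\in N\setminus2N$, and put $A=Q(z)\le t_1$. We claim that $t-A\in E$. Otherwise, there is an $x'\in T_2$ with $Q(x'+z)=t$. Since $z$ is not $t$-admissible, $x'+z=2v$ for some $v\in L_2$. The projection $z/2$ of $v$ is in $\bL\setminus N$. By (ii), it is not in $2\bL$, so $v$ is primitive. As $Q(v)=t/4\equiv t\spmod{m/4}$, this contradicts (i).

By the claim, either $-A\equiv t_0\spmod{8t_0\z_2}$ or $-A\equiv0,t_1\spmod m$. Together with \eqref{eq:third}, this leaves the following values.
\[
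\begin{array}{c|c|c|c|c}
 d & 1 & 2 & 3 & 4\\ \hline
 A & 2,\ 8 & 1,\ 4,\ 9 & 2/3,\ 8/3,\ 6,\ 8 & 2,\ 8,\ 18
\end{array}
\]
Put $\epsilon=3$ if $(d,A)=(3,8)$, and $\epsilon=1$ otherwise. In every case, $-\epsilon A\in E$.

Next, choose $t'\in\{16,32,48,64\}$ with $t'\equiv t\spmod{64}$, and let $x+w\in L$ be a primitive vector of norm $t'$. By (i) and (iii), we have $w\in N\setminus2N$, $Q(w)\in4\z_2$, and $D=t-Q(w)\in E$. Since $D\equiv Q(x)\spmod{64}$ and $Q(x)\notin E$, the local square theorem gives $\ord D\ge4$. By (iv), we have $D\in16t_0\z_2$ and $D\ge16t_0$.

For $k\in\z$, put $w_k=w+2kz\in N\setminus2N$ and
\[
 g(k)=\frac{Q(w_k)-t}{4A}=k^2+\beta k+\delta,\qquad\beta=\frac{B(w,z)}A,\quad\delta=-\frac D{4A}.
\]
Then $\delta\in\z_2$ and $\delta\le-4t_0/A<-3$. By (iii),
\begin{equation}\label{eq:g}
 g(k)\in\epsilon(\q_2^\times)^2\qquad\text{whenever } g(k)<0.
\end{equation}
The real interval on which $g$ is negative contains $0$ and has length greater than $3$. Hence \eqref{eq:g} applies to three consecutive integers, one of which is $0$.

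We show that $\beta\in2\z_2$. Suppose that $\ord\beta<0$. Since $\ord g(\pm1)=\ord\beta$, this order is even. Then $\ord g(\pm2)$ is odd and $g(1)/g(-1)\equiv-1\spmod4$, which contradicts \eqref{eq:g} for any choice of the three integers. Hence $\beta\in\z_2$. If $k$ is the middle one of the three, then $g(k+1)-g(k-1)=4k+2\beta$ is even and is $\epsilon$ times a difference of two squares in $\z_2$. It is therefore divisible by $4$, and $\beta\in2\z_2$.

Assume that $\epsilon=3$. Then $z\in L$ and $A=8$, so $\beta\in2\z$. Hence the values of $g$ include $\delta'$, $\delta'+1$, and $\delta'+4$, where $\delta'=\delta-\beta^2/4\le-5$. By \eqref{eq:g}, each of the three is divisible by $4$ or congruent to $3$ modulo $8$. This is impossible.

Finally, assume that $\epsilon=1$. The odd part of $A$, or of $3A$ if $d=3$, divides $9$. Hence $s_0=9\beta/2$ and $9\delta$ are integers. Put $\Delta=s_0^2-81\delta$. Then $\Delta>0$, $\Delta\equiv s_0^2\spmod9$, and
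\[
 81g(k)=s^2-\Delta,\qquad\text{where } s=s_0+9k.
\]
By \eqref{eq:g}, the integer $\Delta-s^2$ has the form $4^a(8b+7)$ whenever it is positive. This happens for an even and for an odd value of $s$. If $\Delta$ were odd, these would give $\Delta\equiv3$ and $\Delta\equiv1\spmod4$, respectively. Hence $\Delta$ is even.

By Lemma~\ref{lem:nine}, there is a $k$ such that $g(k)=0$ and $|s|$ is a power of $2$. Then $Q(w_k)=t$, so $w_k\in L$ by \eqref{eq:third}, and $w_k\notin2L$. The integer $B(w_k,z)=2As/9$ has no odd prime factor, and it belongs to $B(w_k,L)$. Therefore $w_k$ is a primitive vector of $L$ of norm $t$. This contradiction completes the proof.
\end{proof}

%-------------------------------------------------------------------------------
\section{Primitive truants of lattices with a core anisotropic at $7$}
%-------------------------------------------------------------------------------

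It remains to consider the core $T\cong\ang1\perp[2,1,4]$, which has class number two. We prove that the primitive truant is then $7$, $10$, or $49$. Choose coordinates on $\q T$ such that
\[
 Q(a,b,c)=a^2+\frac{b^2}2+\frac{c^2}{14},\qquad T^\#=\{(a,b,c)\in\z^3\mid b\equiv c\spmod2\},
\]
and $T$ consists of the vectors of $T^\#$ with $7\mid c$. Since $7Q(a,b,c)\equiv4c^2\spmod7$, the class of $Q(x)$ modulo $\z$ determines the class of $x\in T^\#$ modulo $T$ up to sign. Hence, for $x\in T^\#$ and $y\in\bL$,
\begin{equation}\label{eq:sign}
 Q(x)+Q(y)\in\z\quad\Longrightarrow\quad x+y\in L\ \text{ or }\ {-x}+y\in L.
\end{equation}
Also, $Q(\bL)\subseteq\frac17\z$, and $y\in\bL$ lies in $L$ if and only if $Q(y)\in\z$.

The genus of $T$ was studied by Kaplansky \cite{Ka}. The next lemma extends \cite[Lemma~3.2]{JKKKO} to cosets of $T$, and keeps track of primitivity.

\begin{lem}\label{lem:12}
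Let $L$ have core $T$, and let $n$ be a positive integer not in $Q^\ast(L)$. Let $y\in\bL$ with $r=n-Q(y)>0$. Suppose that $r\notin7\z$, or that $r\notin E$ and $49\nmid n$. Then the following hold.

\noindent\textup{(a)} We have $r\equiv2$ or $3\spmod4$.

\noindent\textup{(b)} If $r\not\equiv1\spmod3$, then $9\mid n$, $y\in3\bL$, and $14r$ is a perfect square.
\end{lem}

\begin{proof}
Let $x\in T^\#$ have norm $r$. The vector $\pm x+y\in L$ given by \eqref{eq:sign} is not primitive, and it is not in $7L$ by the hypothesis. Hence
\begin{equation}\label{eq:imprim}
 x\in\ell T^\#,\quad y\in\ell\bL,\quad\text{and}\quad\ell^2\mid n\qquad\text{for some prime }\ell\ne7.
\end{equation}
By Lemma~\ref{lem:adm}, $y$ is $n$-admissible. (If $r\in\z\setminus7\z$ and $y\in7\bL$, then $7\nmid n$.) By Proposition~\ref{prop:lg}(a), (C3), and \eqref{eq:imprim}, there are integers $\xi,\eta,\zeta$, with no common prime factor other than $7$, such that $r=\xi^2+\eta^2+\zeta^2/7$. Consider the maps
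\begin{align*}
 \phi_2(\xi,\eta,\zeta)&=\left(\xi,\ \frac{\zeta+\eta}2,\ \frac{\zeta-7\eta}2\right),\\
 \phi_3(\xi,\eta,\zeta)&=\left(\frac{\xi+\eta+\zeta}3,\ \xi-\eta,\ \frac{7\xi+7\eta-2\zeta}3\right).
\end{align*}
Both images have norm $r$, and $\phi_j$ maps $\z_\ell^3$ onto $T_\ell^\#$ for every prime $\ell\ne j$.

(a) Suppose that $r\equiv0$ or $1\spmod4$. After interchanging $\xi$ and $\eta$ if necessary, we have $\eta\equiv\zeta\spmod2$. If both are even, then $\xi$ is odd. If both are odd, choose the sign of $\eta$ so that $(\zeta+\eta)/2$ is odd. Then $\phi_2(\xi,\eta,\zeta)\in T^\#\setminus2T^\#$, which contradicts \eqref{eq:imprim}.

(b) After changing signs, we have $\xi+\eta+\zeta\equiv0\spmod3$. Then $(a,b,c)=\phi_3(\xi,\eta,\zeta)$ lies in $T^\#$, and the prime in \eqref{eq:imprim} must be $3$. Suppose that $(a,b)\ne(0,0)$. Put $\pi=1+\sqrt{-2}$, and write $b+a\sqrt{-2}=\pi^i\bar\pi^j\alpha$ with $\alpha\in\z[\sqrt{-2}]$ prime to $3$. Multiplication of $b+a\sqrt{-2}$ by $\pi/\bar\pi=(-1+2\sqrt{-2})/3$ is an isometry of $\q T$ that preserves $T_\ell^\#$ for all $\ell\ne3$. Applying it $j$ times gives a vector of $T^\#\setminus3T^\#$ that contradicts \eqref{eq:imprim}. Hence $a=b=0$ and $14r=c^2$.
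\end{proof}

\begin{lem}\label{lem:M}
The lattice $M=T\perp\ang7$ primitively represents a positive integer $n$ if and only if $49\nmid n$. In particular, $M$ is universal.
\end{lem}

\begin{proof}
Suppose that $7\nmid n$ and $n\notin Q^\ast(M)$. Lemma~\ref{lem:12} with $y=0$ gives $n\equiv7$ or $10\spmod{12}$. Then $n-7$ is a positive multiple of $3$, which contradicts Lemma~\ref{lem:12}(b) for a generator $y$ of $\ang7$.

The quadratic form of $M$ is $a^2+7k^2+(b^2+7c^2)/2$, where $b\equiv c\spmod2$. The map $(a,k,b,c)\mapsto(7k,a,7c,b)$ multiplies norms by $7$, and it is bijective on $M_\ell$ for $\ell\ne7$. Hence $7n\in Q^\ast(M)$ whenever $7\nmid n$. Finally, since $-2$ is not a square modulo $7$, every vector of norm divisible by $49$ lies in $7M$.
\end{proof}

\begin{lem}\label{lem:squares}
Let $L$ have core $T$ and primitive truant $t$. If $t$ is not squarefree, then $49\mid t$ or $63\mid t$.
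\end{lem}

\begin{proof}
Assume that $49\nmid t$. If $9\mid t$, then Lemma~\ref{lem:12}(b) with $y=0$ shows that $7\mid t$. Hence it suffices to exclude $t=\ell^2t'$ for a prime $\ell\ne3,7$. Let $u=x+y$ be a primitive vector of $L$ of norm $t'$.

First, assume that $x=0$. Since $T_3$ splits $L_3$, we have $y\notin3\bL$. Consider
\[
 r=t-Q(ky)=(\ell^2-k^2)t',
\]
where $k\in\{0,1\}$ if $\ell=2$, and $k\in\{1,2,3\}$ if $\ell\ge5$. The numbers $\ell^2-k^2$ include a quadratic residue and a nonresidue modulo $7$, so $r\notin E$ for some such $k$. For each $k$, either $4\mid r$, or $3\mid r$ and $ky\notin3\bL$. This contradicts Lemma~\ref{lem:12}.

Now, assume that $x\ne0$. If $\ell=2$, then $t-Q(2y)=4Q(x)\notin E$ contradicts Lemma~\ref{lem:12}(a). For $\ell\ge5$, we use Kneser's $\ell$-neighbors \cite{Kn}. The lattice $T$ has $\ell+1$ of them, one for each isotropic line in $T/\ell T$. Put $T'=\ang{1,1,7}$. Suppose that $\nu$ neighbors of $T$ are isometric to $T'$, and that $\nu'$ neighbors of $T'$ are isometric to $T$. Counting neighboring pairs gives $\nu/|O(T)|=\nu'/|O(T')|$. As $|O(T)|=8$ and $|O(T')|=16$, we get $\nu\le(\ell+1)/2$. Hence at least three neighbors of $T$ are isometric to $T$.

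A primitive vector $x_0\in T_\ell$ is orthogonal modulo $\ell$ to at most two isotropic lines, so it lies in the completions of at most two neighbors. Thus some neighbor $\rho^{-1}T$, with $\rho\in O(\q T)$, satisfies $x_0\notin\rho^{-1}T_\ell$. Then $\ell\rho x_0$ is primitive in $T_\ell$.

Write $x=\ell^ix_0$ with $x_0$ primitive in $T_\ell$, and perform this step $i+1$ times. We obtain $\sigma\in O(\q T)$ such that $\ell\sigma x$ is primitive in $T_\ell$, and $\sigma$ preserves $T_{\ell'}$ for all primes $\ell'\ne\ell$. Replacing $\sigma$ by $-\sigma$ if necessary, we may assume that it acts trivially on $T_7^\#/T_7$. Then $\sigma\perp1$ preserves $L_{\ell'}$ for $\ell'\ne\ell$, and $\ell(\sigma x+y)$ is a primitive vector of $L$ of norm $t$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:7}
Let $L$ be a lattice with primitive truant $t$. If $\ang1\perp[2,1,4]$ is a core of $L$, then $t=7$, $10$, or $49$.
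\end{thm}

\begin{proof}
If $t$ is squarefree, then it is the least positive integer not represented by $L$, so it is in \eqref{eq:nine}. The lattice $T$ represents all integers in \eqref{eq:nine} except $7$ and $10$. Hence, by Lemma~\ref{lem:squares}, it suffices to derive a contradiction when $t\ge63$ and $t$ is divisible by $49$ or $63$.

Let $v\in L$ have norm $7$. Since $v\notin T$, we may write
\[
 v=(a,b,c)+jz,
\]
where $j\ge1$ and $z$ is primitive in $\bL$. Put $q=Q(z)\le7$. We consider three cases.

\smallskip
\emph{Case 1: $q=7$.} Then $v=z$, and $M=T\perp\z v$ is primitive in $L$. By Lemma~\ref{lem:M}, we have $49\mid t$ and $t\ge98$, and $L$ has a vector of norm $49$ outside $M$. Hence $\bL$ has a primitive binary sublattice with basis $v$, $f+\frac{s_0}7v$, where $s_0\in\z$, $B(f,v)=0$, and $Q(f)\le49$. For each $s\equiv s_0\spmod7$ with $|s|\le18$, the vector $y_s=f+\frac s7v$ is primitive in $\bL$, and
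\[
 r_s=t-Q(y_s)=t-Q(f)-s^2/7>0.
\]
By Lemma~\ref{lem:12}(b), each $r_s$ is in $7\z$ or is congruent to $1$ modulo $3$.

Suppose that $7\nmid s_0$. Two of the above values of $s$ are divisible by $3$, and at least two are not. Hence there are $s\ne s'$ with $r_s,r_{s'}\not\equiv1\spmod3$. But $r_s-r_{s'}=\frac{s'-s}7(s+s')$ is prime to $7$, a contradiction.

Suppose that $7\mid s_0$. As $r_7=r_0-7$, one of $r_0$ and $r_7$ is in $7\z$. Hence $Q(f)\in\z$ and $f\in L$. Since $M$ is universal, there is a vector of norm $t$ in $f+M$. Its projection is primitive in $\bL$, again a contradiction.

\smallskip
In the remaining cases, $q<7$. Put $r_k=t-k^2q$. Since $r_k\notin7\z$ for $7\nmid k$, Lemma~\ref{lem:12} applies to $y=kz$ for $k=1,2,3$, and also for $k=6$ if $t\ge252$.

\smallskip
\emph{Case 2: $q<7$ and $9\mid t$.} Write $t=63s$ and $h=7q$, so that $1\le h\le48$. Lemma~\ref{lem:12}(b) for $k=1$ gives $h\equiv2\spmod3$. Both parts of that lemma for $k=3$ give
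\[
 49s-h=2i^2\qquad\text{for some odd integer }i.
\]
If $s\ge4$, then $k=6$ similarly gives $49s-4h=2i'^2$ with $i'$ odd. Hence $16\mid h$, and $h=32$. This is impossible, since $-16$ is not a square modulo $7$.

Thus $s\le3$, and Lemma~\ref{lem:12}(a) for $k=2$ excludes $s=3$. The displayed equation leaves $(s,h)=(1,47)$, $(1,31)$, and $(2,48)$, of which only the first has $h\equiv2\spmod3$. But $Q(6,2,16)=63-47/7$. By \eqref{eq:sign}, one of $\pm(6,2,16)+z$ is a primitive vector of $L$ of norm $63=t$, a contradiction.

\smallskip
\emph{Case 3: $q<7$ and $9\nmid t$.} Write $t=49t'$ with $t'\ge2$. By Lemma~\ref{lem:12}(b), we have $r_1\equiv r_3\equiv1\spmod3$, so $q\equiv0\spmod3$. By Lemma~\ref{lem:12}(a) for $k=1,2$, we have $q\ne6$. If $q=3$, then $\ang{1,2,3}$ is also a core of $L$, contrary to Theorem~\ref{thm:2}. Hence $q\notin\z$. Since $q\ge3/7$, we have $j\le4$, and therefore $7\nmid c$. Moreover, $Q(a,b,c)=7-j^2q\equiv1\spmod3$ shows that $(a,b)\ne(0,0)$.

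The vectors
\[
 e_1=(1,0,0),\qquad e_2=(0,2,0),\qquad e_3=(0,0,14),\qquad v
\]
of $L$ have norms $1$, $2$, $14$, and $7$. The reflection $\tau$ in any of them preserves $L_\ell$ for $\ell\ne7$, and satisfies $7\tau L\subseteq L$. Let $W$ be the group generated by these four reflections, and let $u=x+y$ be a primitive vector of $L$ of norm $t'$. If $Wu\not\subseteq L$, then there are $u'\in Wu\cap L$ and a generator $\tau$ such that $\tau u'\notin L$. In that case $7\tau u'$ is a primitive vector of $L$ of norm $t$, which is impossible. Hence $Wu\subseteq L$, and so $Wu$ is finite.

Suppose that $B(v,e_i)\ne0$. This number is $a$, $b$, or $c$, and it is prime to $7$ because $|a|,|b|\le3$. Hence the angle $\theta$ between $v$ and $e_i$ satisfies
\[
 4\cos^2\theta=\frac{4B(v,e_i)^2}{7Q(e_i)}\in\q\setminus\z.
\]
The product of the reflections in $v$ and $e_i$ is therefore a plane rotation of infinite order. Since $Wu$ is finite, $u$ is orthogonal to both $v$ and $e_i$.

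This applies to $i=3$ and to at least one of $i=1,2$. Consequently, $x$ lies in $\z e_1$ or $\z e_2$. Also, $u$ is orthogonal to $v$ and to $(a,b,c)$, so $B(y,z)=0$. Therefore
\[
 r=t-Q(y+2z)=48t'+Q(x)-4q
\]
is positive, is not an integer, and is congruent to $Q(x)$ modulo $3$ and modulo $4$. If $x\in\z e_1$, this contradicts Lemma~\ref{lem:12}(a). If $x\in\z e_2$, it contradicts Lemma~\ref{lem:12}(b). This completes the proof.
\end{proof}

%-------------------------------------------------------------------------------
\section{The minimal criterion set for primitive universality}
%-------------------------------------------------------------------------------

Finally, we combine the preceding sections, and we show that every element of the set $\mathcal S$ in \eqref{eq:S} is needed.

\begin{thm}\label{thm:main}
\textup{(a)} A lattice is primitively universal if and only if it primitively represents
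\[
 1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 7,\ 8,\ 9,\ 10,\ 12,\ 14,\ 16,\ 24,\ 25,\ 32,\ 48,\ 49,\ \text{and}\ 64.
\]

\noindent\textup{(b)} For each $t$ in this list, there is a lattice that primitively represents all positive integers except $t$. Hence every set of positive integers that tests primitive universality contains $\mathcal S$.
\end{thm}

\begin{proof}
(a) Suppose that $L$ is not primitively universal, and let $t$ be its primitive truant. If $t\ge5$, then $L$ has a core by Lemma~\ref{lem:core}, and $t\in\mathcal S$ by Theorems~\ref{thm:35}, \ref{thm:2}, and \ref{thm:7}. If $t\le4$, then $t\in\mathcal S$ as well.

(b) We first give a lattice $K_t$ with primitive truant $t$ for each $t\in\mathcal S$.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c||c|c|}
\hline
 $t$ & $K_t$ & $t$ & $K_t$\\
\hline
 $1$ & $0$ & $9$ & $\ang{1,1,3}\perp\ang3$\\
 $2$ & $\ang1$ & $12$ & $\ang{1,2,2}\perp\ang5$\\
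 $3$ & $\ang{1,1}$ & $16$ & $\ang{1,2,1}\perp\ang2$\\
 $4$ & $\ang{1,2}$ & $24$ & $\ang{1,2,4}\perp\ang{10}$\\
 $5$ & $\ang1\perp[2,1,3]$ & $25$ & $\ang1\perp[2,1,3]\perp\ang5$\\
 $6$ & $\ang{1,1,3}$ & $32$ & $\ang{1,2,4}\perp\ang2$\\
 $7$ & $\ang{1,2,2}$ & $48$ & $\ang{1,2,3}\perp\ang8$\\
 $8$ & $\ang{1,2,1}$ & $49$ & $\ang1\perp[2,1,4]\perp\ang7$\\
 $14$ & $\ang{1,2,4}$ & $64$ & $\ang{1,2,4}\perp\ang8$\\
\hline
\end{tabular}
\end{center}

\noindent The left half of the table is checked by inspection, and $t=49$ follows from Lemma~\ref{lem:M}. Each other entry has the form $T\perp\ang q$ for a core $T$ of class number one. By (C2), \eqref{eq:oddp}, Lemma~\ref{lem:hensel}(d), and Proposition~\ref{prop:lg}, a positive integer $n$ is outside $Q^\ast(T)$ exactly when $n\in E$, or $p$ is odd and $p^2\mid n$, or $p=2$ and $n\equiv0,t_1\spmod m$. For each such $n<t$, the integer $n-q$ is nonnegative and not in $E$, so $n\in Q^\ast(K_t)$.

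On the other hand, let $k^2q\le t$. If $p\nmid k$, then $t-k^2q\in E$. If $p\mid k$, then every vector of $T$ of norm $t-k^2q$ lies in $pT$. Hence $t\notin Q^\ast(K_t)$.

For $t=10$, take
\[
 K_{10}=\ang1\perp\begin{pmatrix}2&1&0\\1&4&1\\0&1&5\end{pmatrix}.
\]
The positive values of the ternary summand up to $10$ are $2$, $4$, $5$, $7$, and $8$, and each is attained at a primitive vector. Hence $K_{10}$ has primitive truant $10$.

Now we use a construction of the kind given in \cite{Bh}, and put
\[
 L=K_t\perp\ang{t+1,t+1,t+1,t+1}\perp\ang{t+1,t+2,\dotsc,2t+1}.
\]
Every vector of $L$ of norm at most $t$ lies in $K_t$. Every $n>t$ is the sum of one of $t+1,\dotsc,2t+1$ and a nonnegative multiple of $t+1$. By the four square theorem, $n$ is the norm of a vector of $L$ with a coordinate equal to $1$. Therefore $t$ is the only positive integer outside $Q^\ast(L)$.
\end{proof}

\begin{rmk}
\textup{(a)} The integer $15$ is not in $\mathcal S$. It is needed in the Fifteen Theorem because of lattices such as $\ang{1,2,5,5}$, which do not primitively represent $4$.

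\noindent\textup{(b)} A universal lattice is primitively universal if and only if it primitively represents $4$, $8$, $9$, $12$, $16$, $24$, $25$, $32$, $48$, $49$, and $64$. In particular, the classification of primitively universal quaternary lattices in \textup{\cite{JKKKO}} reduces to testing these eleven integers on the $204$ universal ones.

\noindent\textup{(c)} The theorem concerns classically integral forms. We do not determine the corresponding criterion sets for non-classically integral forms, or for primitive $n$-universality with $n\ge2$.
\end{rmk}

\end{document}
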